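\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Stepping operators and special functions.\\ The second-order Fuchsian equations with two indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lie-algebraic and fractional-operator methods for the classical special functions rest on stepping operators, differential operators which change the indices of the functions by integers. The associated Legendre functions have two independent operators of this kind. We determine all second-order Fuchsian equations without Liouvillian solutions which share that property. No restriction is placed on the number of singular points, the genus of the underlying curve, or the degrees of the rational functions involved. Up to algebraic changes of variable and gauge transformations, the answer consists of the hypergeometric equation and exactly three others. Two are Heun equations, solved by fractional derivatives of hypergeometric functions of cubic argument. The third has five singular points. It follows that three independent stepping operators characterize the hypergeometric equation.
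\end{abstract}

\section{Introduction}
\label{sec:intro}

The group-theoretical treatment of a special function starts from its differential recurrence relations \cite{vilenkin,miller1}. For the associated Legendre functions these include
\begin{align}
\sqrt{z^2-1}\,\frac{d}{dz}F_\nu^\mu-\frac{\mu z}{\sqrt{z^2-1}}F_\nu^\mu&=F_\nu^{\mu+1},\\
(z^2-1)\frac{d}{dz}F_\nu^\mu+(\nu+1)zF_\nu^\mu&=(\nu-\mu+1)F_{\nu+1}^\mu .
\end{align}
Durand \cite{durand} realized both steps in the conformal extension of so(2,1), and obtained integral relations and representations from fractional powers of the stepping operators. He ended by naming other functions to which the method should extend. All of them are hypergeometric or confluent hypergeometric. We consider here the converse question: which equations have such stepping operators at all?

For first-order equations the answer is essentially the Ore--Sato theorem \cite{ore,sato}, which leads to products of gamma functions and powers. For second-order equations, Infeld and Hull \cite{infeld} classified the stepping operators with a prescribed simple dependence on the index, and found only the hypergeometric class. The general hypergeometric equation has three independent steps, which Miller \cite{miller2} organized into the algebra sl(4). More recently, Etingof and Varchenko \cite{EV} developed a general theory of connections with shift operators, and Haraoka, Ochiai, Sasaki, and Yoshida \cite{HOSY} studied such operators for particular equations with an accessory parameter. The parametric Heun equations which are pullbacks of the hypergeometric equation, and so inherit its steps, are also known \cite{maier,VF}. We know of no classification in order two without an ansatz for the equation or the operators.

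We give one here for Fuchsian equations which, like Legendre's, have at least two independent steps. The expected answer, that they are all hypergeometric in disguise, is false. The function
\begin{equation}
\label{example}
w(z)=\Bigl(\frac{d}{dz}\Bigr)^{1-3a}\,{}_2F_1\Bigl(a,b;\frac12;\frac{z(z-3)^2}{4}\Bigr)
\end{equation}
satisfies a second-order equation with stepping operators in both $a$ and $b$, and no algebraic change of variable and gauge reduces that equation to hypergeometric form. We find two further equations of this kind, and prove that there are no others.

We state the result in the next section and construct the three equations in \S\ref{sec:exceptional}. The proof of completeness treats a stepping relation as a difference equation in the index. Its connection matrix in the sense of Birkhoff \cite{birkhoff,borodin} determines the differential equation (\S\ref{sec:one}). With two indices the direction of the step can be varied, and a suitable choice reduces that matrix to a three-term identity among products of binomials (\S\ref{sec:two}). We solve the identity in \S\ref{sec:solution}.

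\section{Stepping operators}
\label{sec:stepping}

We write a second-order equation as a system
\begin{equation}
\label{ode}
d\Psi=B(z,s)\Psi ,
\end{equation}
where $B$ is a traceless $2\times2$ matrix of one-forms on a compact Riemann surface $\cC$, rational in $z\in\cC$ and in the indices $s\in\C^r$. Scalar factors will play no role, and $\doteq$ denotes equality up to such a factor. A gauge transformation is a substitution $\Psi\to A\Psi/\sqrt{\det A}$ with $A$ rational in $z$ and $s$. In scalar form it is a differential operator with rational coefficients, followed by multiplication by a scalar function. The word generic excludes countably many proper analytic subsets.

We call (\ref{ode}) a \emph{family with $r$ independent steps} if the following hold.
\begin{enumerate}
\item[(i)] For generic $s$ the singular points are regular and the monodromy group is Zariski dense in $\mathrm{PGL}_2$, that is, there are no Liouvillian solutions.
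\item[(ii)] For each $v\in\Z^r$ a gauge transformation $A_v(z,s)$, the stepping operator, carries the system with indices $s$ to that with indices $s+v$.
\item[(iii)] There is no nonzero $v\in\Z^r$ for which the projective monodromy is constant along the lines $s+\C v$.
\end{enumerate}
Two families are \emph{equivalent} if, after an invertible affine change of $s$ with rational linear part, their pullbacks to a common finite branched covering are related by a gauge transformation. The covering is independent of $s$.

\begin{theorem}
A family with two independent steps is equivalent either to a hypergeometric equation whose parameters are affine functions of $s$, or to one of the equations (\ref{E1}), (\ref{E2}), (\ref{E3}). Each of those three is such a family, and none is equivalent to another or to a hypergeometric equation. A family with $r\ge3$ independent steps has $r=3$ and is equivalent to the general hypergeometric equation.
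\end{theorem}

Some consequences of the definition will be used throughout. By (i), $A_v$ is unique up to a scalar, so $A_{v+w}(s)\doteq A_v(s+w)A_w(s)$. The singular points with nontrivial projective monodromy form a set which is algebraic and periodic in $s$. It is therefore a fixed finite set $\Sigma$, although apparent singular points may move.

The exponent difference $\theta_p$ at $p\in\Sigma$ has a rational square, and $\theta_p(s+v)\equiv\pm\theta_p(s)$ modulo $\Z$. The squares of its derivatives are rational and periodic, hence constant. Thus
\begin{equation}
\theta_p(s)=L_p(s)+{\rm const},
\end{equation}
with $L_p$ an integral linear form defined up to sign. We call $p$ \emph{active} if $L_p\ne0$. We then normalize the local monodromy $g_p$ to have eigenvalues $e^{\pm i\pi\theta_p}$, and denote the corresponding eigenlines by $e_p^\pm$. The set of directions of the nonzero $L_p$, taken up to linear transformations, is unchanged by equivalence.

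Finally, squares of monodromy traces, and traces of products of the $g_p$, are holomorphic in $s$ off an algebraic subset and are periodic under $2\Z^r$. They are consequently entire.

\section{The exceptional equations}
\label{sec:exceptional}

\subsection{Two Heun equations from fractional operators}

Let $\partial=d/dz$ and $\mathcal L=p_3\partial^2+p_2\partial+p_1$, where $p_3$ is a monic cubic, $p_2=(\alpha+\beta+1)z^2+\cdots$, and $p_1=\alpha\beta z+\cdots$. The Leibniz rule gives
\begin{align}
\partial^\mu\mathcal L\,\partial^{-\mu}={}&p_3\partial^2+(p_2+\mu p_3')\partial+p_1+\mu p_2'+\tfrac12\mu(\mu-1)p_3''\nonumber\\
&+\mu(\mu-1+\alpha)(\mu-1+\beta)\,\partial^{-1}.
\label{leibniz}
\end{align}
The last term vanishes for $\mu=1-\alpha$. This is the Euler transformation of Heun's equation \cite{KS}, a case of Katz's middle convolution \cite{katz}. Its use to turn hypergeometric pullbacks into equations which are not pullbacks goes back to Dettweiler and Reiter \cite{DR,reiter}.

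We apply it with $\alpha=3a$ to two known cubic pullbacks \cite{maier,VF}. The hypergeometric function in (\ref{example}) is annihilated by $\mathcal L$ with
\[
p_3=z(z-1)(z-4),\quad p_2=(1+3a+3b)z(z-3)+2,\quad p_1=9ab(z-1).
\]
The transformed equation is
\begin{align}
w''&+\left[\frac{\frac32-3a}{z}+\frac{1-a+2b}{z-1}+\frac{\frac32-2a+b}{z-4}\right]w'\nonumber\\
&+\frac{(1-3a+3b)\,[(2-3a)z+6a-3]}{z(z-1)(z-4)}\,w=0 .
\label{E1}
\end{align}
The function $(3z-2)^{-a}{}_2F_1\bigl(a,b;\frac23;z^3/(3z-2)\bigr)$ corresponds to
\begin{gather*}
p_3=(z-1)(z+2)(z-\tfrac23),\qquad p_2=(1+4a+2b)z^2+2az-4a-\tfrac43,\\
p_1=3a(a+2b)z+a(3a-1),
\end{gather*}
and gives
\begin{align}
w''&+\left[\frac{\frac23-a+2b}{z-1}+\frac{\frac43-2a+b}{z+2}+\frac{2-2a-b}{z-\frac23}\right]w'\nonumber\\
&+\frac{(2-3a)(1-2a+2b)\,z}{(z-1)(z+2)(z-\frac23)}\,w=0 .
\label{E2}
\end{align}

To see that the steps survive, let $\mathcal A$ be the Weyl algebra over $\C(a,b)$. The equation $\mathcal Lf=0$ is irreducible, and has nontrivial monodromy at each of the simple zeros of $p_3$. The composition factor of $\mathcal A/\mathcal A\mathcal L$ of rank two therefore accounts for the whole characteristic cycle. The module is thus simple, and is determined by the equation up to rational equivalence. By the contiguous relations of Gauss it is unchanged by integer shifts of $a$ and $b$.

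Conjugation by $\partial^\mu$ is the automorphism $z\to z+\mu\partial^{-1}$ of $\mathcal A[\partial^{-1}]$, and an integer shift of $\mu$ changes it by an inner automorphism. The module of the transformed equation is therefore unchanged by the shifts once $\partial$ is inverted. Inverting $\partial$ affects only composition factors of rank one, and the transformed equation is irreducible by \S\ref{subsec:inequiv}. Hence (\ref{E1}) and (\ref{E2}) have stepping operators in $a$ and $b$.

\subsection{An equation with five singular points}

The third equation is
\begin{equation}
\label{E3}
w''=Qw,\qquad Q=W^2+W'-\frac{2(6b+1)\,[(3b+1)z^2+9b]}{z^2(z^2-9)},
\end{equation}
where
\[
W=-\frac{24a}{(z^2-1)(z^2-9)}+\Bigl(b+\frac14\Bigr)\Bigl(\frac{3z}{z^2-1}+\frac{5z}{z^2-9}\Bigr)-\frac{2b}{z}.
\]
It is regular at infinity, and is invariant under $(z,a,b)\to(-z,-a,b)$.

Two more symmetries come from Darboux transformations. If $Q=W_j^2+W_j'+k_jf_j$ with $k_j\neq0$ independent of $z$, then $w\to(w'-W_jw)/\sqrt{f_j}$ is a gauge transformation to the equation with potential
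\begin{equation}
\label{darboux}
Q_j=\tilde W_j^2+\tilde W_j'+k_jf_j,\qquad \tilde W_j=-W_j-f_j'/2f_j .
\end{equation}
Put $\hat a=a+\frac14$ and $\hat b=b+\frac14$. Comparison of principal parts shows that $Q$ has two such forms. The first is
\begin{align*}
W_1&=-\frac{4b}{z}+\frac{3(\hat a+b)}{2(z-1)}+\frac{3(\hat a-b)}{2(z+1)}+\frac{\hat a-5b}{2(z-3)}+\frac{13b-7\hat a}{2(z+3)}-\frac{f_1'}{4f_1},\\
k_1&=(\hat a-b)(\hat a-3b),\qquad f_1=-\frac{144}{(z+1)(z-3)(z+3)^2}.
\end{align*}
Here (\ref{darboux}) simply reverses the signs of $\hat a$ and $b$, and gives the symmetry $(z,a,b)\to(z,-a-\frac12,-b)$. The second is
\begin{align*}
W_2&=W-\frac{(6b+1)(z+1)}{z(z-1)},\\
k_2&=(6b+1)(a-3\hat b),\qquad f_2=-\frac{48}{z(z-1)^2(z^2-9)}.
\end{align*}
With $w_0=1/(2z)+z/(z^2-9)$, this gives
\begin{align*}
Q_2={}&\frac{144\,[\,4a^2z^2-2a\hat b\,z(z^2-3)(z^2+1)+\hat b^2(z^6+3z^4-9z^2+9)\,]}{z^2(z^2-1)^2(z^2-9)^2}\\
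&+\frac{12\,[\,4az+\hat b(z^4+3)\,]}{z(z^2-1)^2(z^2-9)}+w_0^2+w_0',
\end{align*}
which is invariant under $(z,a,b)\to(-z,a,-b-\frac12)$. Products of the three symmetries fix $z$ and translate $(a,b)$ by $(1,0)$ and by $(\frac12,\frac12)$. These are the two steps of (\ref{E3}).

\subsection{Inequivalence of the equations}
\label{subsec:inequiv}

The exponent differences are
\[
\begin{array}{ll}
(\ref{E1}):& 3a-\frac12,\quad a-2b,\quad 2a-b-\frac12,\quad 3b-1;\\[3pt]
(\ref{E2}):& a-2b+\frac13,\quad 2a-b-\frac13,\quad 2a+b-1,\quad a+2b-1;\\[3pt]
(\ref{E3}):& 8b+1,\quad 3b\pm3a-\frac14,\quad 5b\pm a+\frac14 .
\end{array}
\]
All local monodromies generically have infinite order, so a monodromy group which is not dense must be reducible. This requires a signed sum of the exponent differences to be an integer with the parity of the number of singular points. The only constant signed sums occur for (\ref{E1}), and equal $\pm1$. Thus (i) holds. Condition (iii) holds because the $L_p$ span.

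The $L_p$ have at most three directions for a hypergeometric equation. They have four directions with cross ratio $4$ for (\ref{E1}), four with the inequivalent cross ratio $9/25$ for (\ref{E2}), and five for (\ref{E3}). This proves the second sentence of the theorem. For the first, it will suffice to show that there are at most three classes which are not hypergeometric.

\section{Recurrence relations in a single index}
\label{sec:one}

\subsection{Behavior for large index}
\label{subsec:formal}

Fix a primitive $v\in\Z^r$ and write $s=\sigma v+\tau$, with $\tau$ generic in the complex span of a complementary sublattice. With $A=A_v$, we consider the recurrence
\begin{equation}
\label{rec}
\Psi(\sigma+1)=A(z,\sigma)\Psi(\sigma).
\end{equation}
By the formal classification of difference systems (\cite{PS}, Chap.~6), there is a formal Laurent series $T$ in $\sigma^{-1/m}$, with coefficients in a finite extension of the rational functions of $z$ and $\tau$, such that
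\begin{equation}
T(\sigma+1)^{-1}AT(\sigma)\doteq\begin{pmatrix}h&0\\0&1\end{pmatrix}\ \ {\rm or}\ \ \begin{pmatrix}1&1/\sigma\\0&1\end{pmatrix},\qquad h=t\sigma^\omega(1+\cdots).
\end{equation}
We take $h=1$ if it has the form $f(\sigma+1)/f(\sigma)$, and put $t=1$, $\omega=0$ in the triangular case.

Now express the compatibility of (\ref{ode}) and (\ref{rec}) in the frame $T$. The traceless part of the connection is independent of $\sigma$ in the triangular case and for $h=1$. Otherwise it is $\frac12\diag(\delta,-\delta)$, with $\delta(\sigma+1)-\delta(\sigma)=d\log h$. In every case it has the form
\begin{equation}
\label{wkb}
\tfrac12\sigma\,d\log t\ \diag(1,-1)+o(\sigma).
\end{equation}
If $T$ is truncated at a high order, these relations hold with errors $O(\sigma^{-M})$ for any given $M$, uniformly on compact sets which avoid finitely many points $z$.

Suppose that $\omega<0$, or that $\omega=0$ and $|t|<1$. The slope $w=\Psi_2/\Psi_1$ of a solution in the truncated frame satisfies, as long as it is bounded,
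\begin{equation}
\label{riccati}
w(\sigma)=h\,w(\sigma+1)+O(\sigma^{-M}).
\end{equation}
Iteration gives a unique line of solutions with $w\to0$ in right half planes, the recessive line. Any two other lines approach each other geometrically along $\sigma+j$, $j\to+\infty$, while the recessive line stays apart from them. By (\ref{wkb}), transport along a short path in $z$ distorts distances between lines by at most $e^{\varepsilon j}$, with $\varepsilon$ small. \emph{The recessive line is therefore horizontal for (\ref{ode}).} The same holds for the line which is recessive in left half planes.

If $\omega\ne0$, we obtain a single-valued horizontal line on a finite covering of $\cC$, contrary to (i). If $t$ is constant in $z$, then (\ref{wkb}) shows that the squared traces on that covering are $e^{o(|\sigma|)}$. Being entire and periodic, they are constant in $\sigma$, contrary to (iii).

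Thus $\omega=0$ and $t$ is not constant. The two formal solutions cannot then be conjugate branches of one series in $\sigma^{-1/m}$, so we may take $m=1$ and $h=t(1+1/\sigma)^\kappa$, with $T$ defined over the field obtained by adjoining $t$. Since $\delta(\sigma+1)-\delta(\sigma)$ has no term in $1/\sigma$, $\kappa$ is independent of $z$ and $\delta=\sigma\,d\log t+O(1)$. The function $J=t+1/t$ is rational in $z$ and $\tau$. The remaining steps make it periodic in $\tau$, so it depends on $z$ alone.

We call the components of $\{z:J(z)\notin[-2,2]\}$ \emph{faces}. On a face we choose the branch with $|t|<1$. This maps the face properly onto the unit disk, so the face contains a zero $p$ of $t$. The two recessive lines are single valued on the face, and the right one has holonomy $\exp(i\pi\sigma\,{\rm ord}_pt+O(1))$ around $p$. Hence $p$ is active. If we choose the sign of $\theta_p$ so that $L_p(v)>0$, the right and left recessive lines are $e_p^+$ and $e_p^-$.

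If instead $J(p)$ is finite, (\ref{wkb}) on small circles gives $L_p(v)=0$. So the poles of $J$ are exactly the points with $L_p(v)\ne0$. In particular, the $L_p$ span the dual of $\C^r$.

\subsection{The connection matrix}
\label{subsec:connection}

An \emph{edge point} is a point with $-2<J(z)<2$ and $dJ\ne0$, outside the finite set excluded above. It lies between two faces $\Phi$ and $\Phi'$, possibly equal, which contain poles $p$ and $p'$ of $J$. We continue $t$ from the side of $\Phi$, and write $t=e^{i\vartheta}$ with $0<\vartheta<2\pi$.

Since $t$ is not real, Birkhoff's theorem applies (\cite{birkhoff}; \cite{borodin}, Theorems 1.3 and 1.7). It states that (\ref{rec}) has unique meromorphic fundamental solutions $\Psi^R$ and $\Psi^L$ which are asymptotic, in all right and all left half planes respectively, to the formal solution. Here that solution is $\doteq T\diag(t^\sigma\sigma^\kappa,1)$. They are holomorphic and invertible far to the right and far to the left respectively, and $P=(\Psi^R)^{-1}\Psi^L$ is rational in $q=e^{2\pi i\sigma}$.

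For large $M$ the iteration of (\ref{riccati}) converges uniformly up to $|t|=1$, because products of the factors $h$ grow at most like a power. The columns of $\Psi^R$ therefore span $e_p^+,e_{p'}^+$, and those of $\Psi^L$ span $e_{p'}^-,e_p^-$.

We scale $P$ to a polynomial matrix whose entries have no common factor. Since $|t^\sigma|=|q|^{\vartheta/2\pi}$, the asymptotic conditions for ${\rm Im}\,\sigma\to\pm\infty$ give
\begin{equation}
\label{degrees}
\begin{gathered}
\deg P_{11}=\deg P_{22}=n,\qquad P_{11}(0)P_{22}(0)\ne0,\\
\deg P_{12}<n,\qquad \deg P_{21}\le n,\qquad P_{21}(0)=0.
\end{gathered}
\end{equation}
Writing $g_p$ and $g_{p'}$ in the basis $\Psi^R$, we also find that
\begin{equation}
\label{trace}
\tr(g_pg_{p'})-2\cos\pi(\theta_p+\theta_{p'})=4\sin\pi\theta_p\,\sin\pi\theta_{p'}\,\frac{\det P}{P_{11}P_{22}} .
\end{equation}

At any $\sigma_0$, let $\Lambda^R$ and $\Lambda^L$ be the lattices spanned by the columns of $\Psi^R$ and $\Psi^L$ over the germs of holomorphic functions. They consist of the solutions which are holomorphic at $\sigma_0+j$ for large positive and large negative integers $j$, respectively. Transport along a path in $z$ is holomorphic and invertible for large $|\sigma|$, so it preserves both lattices up to scalars. In particular, both are invariant under monodromy.

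The projection on $e_p^+$ along $e_p^-$ has off-diagonal entry $-u$ in the basis $\Psi^R$ and $-u'$ in the basis $\Psi^L$, where
\begin{equation}
u=P_{12}/P_{22},\qquad u'=P_{21}/P_{22}.
\end{equation}
That projection equals $(g_p-e^{-i\pi\theta_p})/(2i\sin\pi\theta_p)$. The least common denominator $F$ of $u$ and $u'$ therefore divides $1-e^{2\pi i\theta_p}$, and depends only on $p$ and the lattices. Let $G$ be the corresponding polynomial for $p'$. Then
\begin{equation}
\label{factor}
P_{22}=FU,\qquad P_{11}=GU',\qquad \det P=UU'R,
\end{equation}
where $U$ and $U'$ divide both off-diagonal entries. The entries have no common factor, so $U$ is prime to $GU'$ and $U'$ is prime to $FU$. With $P_{12}P_{21}=(UU')^2E$, we obtain
\begin{equation}
\label{identity}
FG=V+R,\qquad V=UU'E.
\end{equation}

\emph{Neither off-diagonal entry vanishes identically.} By (\ref{degrees}), $u=0$ exactly when $u$ has no poles, that is, when $\Lambda^R$ splits along the two lines of $\Phi$ at every $\sigma_0$. This is a property of the face, and then $e_p^-=e_{p'}^+$ at all its edge points. Likewise $u'=0$ exactly when $\Lambda^L$ splits, and then $e_p^+=e_{p'}^-$. The first condition for a face implies the second for each neighbor, and conversely. In either case we would have a line which, continued along any path, is always one of the two lines of the face it has reached. Its orbit under monodromy would be finite, contrary to (i). In particular, $n\ge1$.

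\subsection{Change of the edge point}
\label{subsec:move}

Join $z$ inside $\Phi$ to another edge point $\tilde z$, along a path on which $\arg t$ goes from $\vartheta$ to $\tilde\vartheta-2\pi k$. Since $t$ is proper, any integer $k$ and all but finitely many $\tilde\vartheta$ can be attained. Transport carries $\Psi^R$ and $\Psi^L$ to $\tilde\Psi^RK$ and $\tilde\Psi^LK'$. Up to scalars, $K$ and $K'$ are periodic, holomorphic, and invertible, and they preserve $e_p^+$ and $e_p^-$ respectively. By (\ref{wkb}) the ratio of the diagonal entries of each is a constant times $q^{-k}$. Thus
\[
\tilde P\doteq KPK'^{-1},\qquad K\doteq\begin{pmatrix}cq^{-k}&*\\0&1\end{pmatrix},\qquad K'\doteq\begin{pmatrix}c'q^{-k}&0\\ *&1\end{pmatrix}.
\]
The starred entries are Laurent polynomials, and are fixed by (\ref{degrees}). For $k=0$ they vanish, and $P$ changes only by constant diagonal factors. For $k=1$,
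\begin{equation}
\label{move}
\tilde u=c\,q^{-1}[u-u(0)],\qquad \tilde u'=c'^{-1}q\,[u'-u'(\infty)].
\end{equation}
If $u(0)=u'(\infty)=0$, the only essential effect is to move a factor $q$ from $P_{12}$ to $P_{21}$.

\subsection{Determination of the family}
\label{subsec:unique}

\emph{Suppose that two families have edge points, for the same $v$, at which the matrices $P$ agree up to constant diagonal factors for generic $\tau$. Then the families are equivalent.}

We mark the second family by a bar. By \S\ref{subsec:move} we may suppose that $t=\bar t$ at the two points. Let $\tilde\cC$ be the component of the correspondence $t(z)=\bar t(\bar z)$ through them. For suitable constant diagonal matrices $C$ and $C'$,
\[
\Xi\doteq\bar\Psi^RC(\Psi^R)^{-1}\doteq\bar\Psi^LC'(\Psi^L)^{-1}.
\]
In the adjoint representation $\Xi$ is meromorphic in $\sigma$, with polynomial growth outside a disk. It is therefore rational, and it carries $A$ to $\bar A$. By the case $k=0$ above, its parallel transport along an arc of edge points has the same properties.

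At each of these points there is only one rational projective transformation from $A$ to $\bar A$. Indeed, an automorphism of $A$ fixes both formal lines, since $t\ne\pm1$. It then fixes the four columns of $\Psi^R$ and $\Psi^L$ as lines, and these are distinct because no $P_{ij}$ vanishes.

The existence of such a transformation with degree at most $d$ in $\sigma$ is a constructible condition, and some $d$ serves for uncountably many points of the arc. By uniqueness, these transformations are the values of a single rational function on $\tilde\cC$. That function agrees with the transport of $\Xi$ at uncountably many points, so is horizontal. It is a gauge transformation between the pullbacks for the given $\tau$. It is unique by (i), and the same counting argument makes it rational in $\tau$.

\section{Relations for two indices}
\label{sec:two}

\subsection{Walls}
\label{subsec:walls}

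We now take $r=2$. For an irreducible algebraic curve $Z\subset\C^2$ with local ring $\mathcal O_Z$, consider the lattices $A_w^{-1}\mathcal O_Z^2$, $w\in\Z^2$, at a fixed $z$ and up to scalars. The two basic stepping operators are regular and invertible along all but finitely many curves. If no translation in $\Z^2$ fixes $Z$, the lattice is therefore the same for all but finitely many $w$. Otherwise $Z$ is a line $\ell(s)=c$ with $\ell$ integral, and there are two limiting lattices, for $\ell(w)\to\pm\infty$. We call $Z$ a \emph{wall} if they differ. This is the argument of Ore and Sato; compare also \cite{EV}.

There are finitely many walls modulo $\Z^2$. Transport shows that they do not depend on $z$. On a generic line in the direction $v$, the limiting lattices restrict to $\Lambda^R$ and $\Lambda^L$, in the order given by the sign of $\ell(v)$. Hence for every $v$, $\det P$ is, up to a monomial, the restriction of one Laurent polynomial $\Delta$ in $e^{2\pi is_1}$ and $e^{2\pi is_2}$. It is a product of binomials which vanish on the walls. Since $n\ge1$ for every $v$, there are walls in at least two directions.

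We say that an active point $p$ is parallel to the wall $\ell=c$ if $L_p$ is proportional to $\ell$. We call $p$ \emph{tied} if it is parallel to some wall, and \emph{free} otherwise.

On a wall $Z$, scale one limiting lattice to lie in the other with nonzero image in its reduction. That image is a line invariant under monodromy. If $p$ is not parallel to $Z$, then $g_p$ acts on this line by $e^{i\pi\chi\theta_p}$ with a definite sign $\chi=\chi_p(Z)$. Interchanging the lattices reverses all the signs. At an edge point we take the line to be the image of $P$, which has rank one on $Z$. Then (\ref{factor}) gives
\begin{equation}
\label{signs}
\begin{aligned}
U=0\ \text{on }Z&\iff\chi_p(Z)=1,\\
R=0\ \text{on }Z&\iff\chi_p(Z)\chi_{p'}(Z)=1,
\end{aligned}
\end{equation}
whenever the signs are defined. In fact, the image is $e_p^+=e_{p'}^-$ if $U$ vanishes, $e_p^-=e_{p'}^+$ if $U'$ vanishes, and $e_p^-=e_{p'}^-$ otherwise. In the first case $U$ contains $Z$ with its full multiplicity in $\Delta$.

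\emph{For any two active points, the product $\chi_p(Z)\chi_{p'}(Z)$ depends only on the direction of $Z$.} To see this, apply \S\ref{sec:one} to a step $w$ along $Z$, so that the walls in question are lines $\tau={\rm const}$. At an edge point for $w$, the left side of (\ref{trace}) is entire in $s$. By (\ref{degrees}), its extreme Fourier coefficients in $\sigma$ are those of $4\sin\pi\theta_p\sin\pi\theta_{p'}$, and these vanish for no $\tau$. It therefore cannot vanish identically on $Z$, as it would if the two signs were equal. So the signs are opposite for adjacent faces. They agree for points in the same face, which have the same lines $e^\pm$. Every active point not parallel to $Z$ is a pole of $J$ for this step, and $\cC$ is connected, so the assertion follows.

\subsection{The three-term identity}
\label{subsec:identity}

Choose an active point $p$, \emph{free if there is a free point}. Let $v_0\ne0$ be an integral vector with $L_p(v_0)=0$. We take $v$ in a direction close to that of $v_0$ but distinct from it, and take any edge point of the face of $p$.

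The orders of vanishing of $F,G,U,U',R$ are determined by the lattices and the lines $e^\pm$, which depend meromorphically on $s$. These polynomials are thus restrictions of Laurent polynomials in two variables, which we denote by the same letters. They are products of binomials, because $F$ and $G$ divide $1-e^{2\pi i\theta_p}$ and $1-e^{2\pi i\theta_{p'}}$, and $UU'R=\Delta$. For the same reason there are only finitely many possibilities for them, up to monomials, as $v$ and the edge point vary.

By (\ref{degrees}), $FG$ and $R$ have the same lowest and highest terms in $q$. This fixes their relative normalization, so (\ref{identity}) becomes one of a finite list of identities in two variables. We take $v$ so close to $v_0$ that every identity which occurs also occurs arbitrarily close to $v_0$ on the same side.

Let $|f|_v$ be the width of the Newton polygon of $f$ in the direction $v$. From (\ref{degrees}) and (\ref{factor}),
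\begin{equation}
\label{widths}
|FU|_v=|GU'|_v=n,\qquad |E|_v+2|U'|_v\le2|F|_v\le2|L_p(v)|.
\end{equation}
Letting the direction tend to $v_0$, we see that $E$ and $U'$ have width zero along $v_0$. Also $U$, $G$, and $R$ have equal widths along $v_0$. That width is positive, since there are walls in two directions. In particular $L_p$ and $L_{p'}$ are independent.

Take $x$ and $y$ to be positive fractional powers of $e^{2\pi iL_{p'}}$ and $e^{-2\pi iL_p}$, chosen so that all exponents are integers. We may rescale them by shifting $s$. The degree of $x^iy^j$ in $q$ is proportional to $i-\varepsilon j$, with $\varepsilon$ small and positive. We identify terms with their exponents $(i,j)$, and speak of the slope of a binomial. Now $G=G(x)$ and $F=F(y)$ are polynomials with simple nonzero roots, of degrees $N$ and $D$, and $E$ and $U'$ depend on $y$ alone. The polynomials $V$ and $R$ have $x$-degrees from $0$ to $N$, and $R$ shares with $FG$ the extreme terms $(0,D)$ and $(N,0)$.

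Write $U=U_1(y)U_2$, where $U_2$ has no factor in $y$ alone. Let $\rho$ be the $y$-degree of the $x^N$ term of $U_2$ minus that of its $x^0$ term. The first relation in (\ref{widths}) gives
\begin{equation}
\label{balance}
\rho+\deg U'=D+\deg U_1 .
\end{equation}
By our choice of $p$, at least one of the following cases holds.

\emph{The point $p$ is free.} Then $U_1=U'=1$ and $\rho=D$, and the coefficients of $x^0$ and $x^N$ in $R$ are monomials. The corresponding coefficients in $V$ are multiples of $F$ with its highest and lowest term removed, respectively. They are also multiples of $y^lE$ and $y^{l+D}E$ for some $l$. So $E$ is a monomial, $F$ is a binomial, and the terms of $V$ extreme in $x$ are $(0,0)$ and $(N,D)$.

\emph{The point $p'$ is tied.} The extreme coefficients of $V$ and $R$ with respect to $y$ are, up to monomials, their factors in $x$ alone. These are not both trivial, and they are coprime because $U$ is prime to $G$. They cannot cancel, so $V$ and $R$ lie in the rectangle $[0,N]\times[0,D]$. By (\ref{balance}) the height of $V$ is at least $D+2\deg U_1+\deg E$. Hence $U_1$ and $E$ are monomials, and $V$ has no factor of negative slope. Since $R$ has the vertices $(0,D)$ and $(N,0)$, it has no factor of positive slope.

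In both cases $V=UU'$ up to a monomial, $U'$ is the factor of $V$ in $y$ alone, and $V$ and $R$ are coprime. Normalizing each polynomial to have a nonzero constant term in $q$, we have
\begin{equation}
\label{Pform}
P=\begin{pmatrix}GU'&q^iV\\q^jV&FU\end{pmatrix}
\end{equation}
up to constants in the entries. The one combination of these constants which is invariant under diagonal factors is fixed by the identity. The Newton polygons of $V$ and $FG$ have the same center, so $i+j+\deg V=n$. If $i>0$, then $u(0)=u'(\infty)=0$, and (\ref{move}) lowers $i$ by one. We can thus arrange that $i=0$. By \S\ref{subsec:unique}, \emph{the identity $FG=V+R$ and the direction $v$ determine the family.}

Replacing $\Z^2$ by a sublattice of finite index changes neither the faces, the lines $e^\pm$, nor the limiting lattices, so it does not change the identity. We may therefore compare families with commensurable lattices of steps.

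\subsection{Identities of hypergeometric type}
\label{subsec:gauss}

We say that the identity has \emph{hypergeometric type} if, after multiplication by a monomial and a polynomial in $x$, it takes the form
\begin{equation}
\label{gauss}
\begin{gathered}
FG=4\sin\pi\lambda\,\sin\pi\mu,\\
V=2\cos\pi(\lambda-\mu)+2\cos\pi\nu,\qquad R=-2\cos\pi(\lambda+\mu)-2\cos\pi\nu .
\end{gathered}
\end{equation}
Here $\lambda,\mu,\nu$ are affine in $s$ with rational linear parts, and $F$ is proportional to $\sin\pi\lambda$. This form results whenever $F$ and $G$ become binomials and $V$ or $R$ becomes a product of two binomials, two opposite terms of which are opposite corner terms of $FG$. It also results, with $\nu=\frac12$, when all four polynomials are binomials.

\emph{The family is then hypergeometric.} Let $\lambda_v,\mu_v,\nu_v$ be the values of the linear parts at $v$. Since $R$ has the extreme terms of $FG$, we may take $\lambda_v,\mu_v>0$, and then $|\nu_v|<\lambda_v+\mu_v$. The hypergeometric equation with exponent differences $\lambda,\mu,\nu$ at $0,1,\infty$ is irreducible because $VR\neq0$, and is a family on a sublattice of $\Z^2$. For this family (\ref{wkb}) gives
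\[
(d\log t)^2=\Bigl[\frac{\lambda_v^2}{z}+\frac{\mu_v^2}{1-z}-\nu_v^2\Bigr]\frac{dz^2}{z(1-z)},
\]
which is positive on $(0,1)$. That segment therefore passes directly from the face of $0$ to the face of $1$. There $\tr(g_0g_1)=-2\cos\pi\nu$, and (\ref{trace}) shows that $P_{11}P_{22}/\det P=FG/R$.

The identity of the hypergeometric family can thus differ from ours only by a common factor. There is no such factor in $x$, because $U$ is prime to $G$. There is none in $y$, because its polynomial $F$ divides $\sin\pi\lambda$. The two identities coincide. The factors of $V$ and $R$ show that $0$ is free if $p$ is free, and that $1$ is tied if $p'$ is tied. So \S\ref{subsec:identity} applies to both families, and they are equivalent.

\section{Solution of the three-term identity}
\label{sec:solution}

We collect all binomials of the same slope in $V$, or in $R$, into one \emph{edge factor}. The terms of that factor appear along each edge of that slope in the Newton polygon. Its \emph{first step} and \emph{last step} are the differences of the exponents of its first two and its last two terms. We will use the following observation. Suppose that a linear function has its minimum on the polygon at a single vertex. Then its minimum on the remaining terms is attained only at first steps from that vertex, and these cannot cancel, since their directions differ.

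In classifying identities we allow the interchange $V\leftrightarrow R$, $y\to1/y$.

\subsection{The case in which $p'$ is tied}
\label{subsec:tied}

Here $V=V_0(x)V_1(y)V_+$ and $R=R_0(x)R_1(y)R_-$, where $V_+=1+\cdots$ has positive slopes and $x$-degree $m$, and $R_-$ has negative slopes and $x$-degree $m'$. Take $F(0)=1$. After an interchange we may suppose that $R_0$ is not constant.

At a root $\xi$ of $R_0$ we have $F(y)G(\xi)=V(\xi,y)\ne0$. Since $V$ is prime to $F$, it follows that
\begin{equation}
\label{onroots}
V_1=1,\qquad V_+(\xi,y)=F(y).
\end{equation}
In the same way, $V_0$ and $R_1$ cannot both be nonconstant.

With suitable constants in $V_0$ and $R_0$, the coefficients of $y^0$ and $y^D$ give $G=V_0+x^{m'}R_0=\alpha x^mV_0+\beta R_0$, with $\alpha\beta\ne0$. As $V_0$ and $R_0$ are coprime,
\begin{equation}
\label{edges}
HR_0=1-\alpha x^m,\qquad HV_0=\beta-x^{m'},\qquad HG=\beta-\alpha x^{m+m'},
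\end{equation}
where $H$ is a constant or a binomial of degree $e=\gcd(m,m')$. If $m'>0$, the same calculation with the coefficients of $x^0$ and $x^N$ gives
\begin{equation}
\label{progression}
F=1+Y+\cdots+Y^l,\qquad R_1=1+Y+\cdots+Y^{l-1},
\end{equation}
for a monomial $Y$ in $y$.

If $V_+$ is a binomial, then so is $F$. Multiplication by $H$ puts the identity in hypergeometric form, using $HV$ for $m'>0$ and $R=R_0R_1$ for $m'=0$.

Suppose that $V_+$ is not a binomial, and let $c(x)$ be the coefficient of the lowest positive power $y^k$ in it. The terms of $c(x)y^k$ are first steps of different edge factors. Their $x$-degrees are therefore positive and less than $m$, with sum at most $m$. By (\ref{onroots}), $c$ is constant modulo $R_0$. Hence $H$ is not constant, and $R_0=1+X+\cdots+X^{d-1}$, with $X$ a multiple of $x^e$ and $d=m/e\ge2$. Moreover $c$ contains all positive exponents less than $m$ in some residue class $i$ modulo $e$, where $0\le i<e$. The bound on their sum leaves only $d=3$ with $i=0$, and $d=2$.

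(a) If $d=3$, the steps of lengths $e$ and $2e$ exhaust $m$. Thus $V_+=(1-XY)(1-X^2Y)$ and $F=1+Y+Y^2$.

If $d=2$, the same argument at the opposite corner shows that some edge factor has a last step of $x$-length at least $e$. There are two cases.

(b) Only $i=0$ occurs. One edge factor then has the first step $Xy^k$. If it is a binomial, its cofactor has $x$-degree $e$ and is independent of $\xi$ by (\ref{onroots}), so is a binomial too. If it is not, it also has the long last step, and is a trinomial equal to $V_+$. Either way
\[
V_+=(1+c_1Xy^k)(1+c_2Xy^{k'}),\qquad F=(1-c_1y^k)(1-c_2y^{k'}).
\]
Both polynomials have three terms if $k=k'$, and four otherwise.

(c) Some $i>0$ occurs. The edge factor with first step of length $e+i$ must also have the long last step, so it is a binomial $1+XS$, with $S$ a multiple of $x^iy^k$. Its cofactor $V'$ has $x$-degree $e-i$, and $(1-S)V'\equiv F$ modulo $1+X$. Hence $(1-S)V'$ has only the $x$-degrees $0$ and $e$. It is then the binomial $1-S^j$, with $j=e/i\ge2$, and
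\[
V_+=(1+XS)(1+S+\cdots+S^{j-1}),\qquad F=1+S^j/X .
\]

In all three cases $V_0$ is constant. In (a) and (b) this holds because $R_1$ is not constant, by (\ref{progression}). In (c), a nonconstant $V_0$ would require $m'/e\ge3$. The analysis above, applied to $R_-$ with $F$ a binomial, would make $R_-$ a binomial. Then $V=FG-R$ would have only the $y$-degrees $0$ and $D$, which is false. So $m'=e$ and $G=1+X+\cdots+X^d$.

In case (c) we now find that
\[
R=(1+X)\bigl(X-S-S^2-\cdots-S^{j-1}+S^j/X\bigr).
\]
For $j\ge3$ the Newton polygon of the last factor is a parallelogram with two terms on each side. The factor must then be a product of two binomials, so $j=3$. There remain two identities, in both of which $p$ is free:
\begin{align}
(1+S^2/X)(1+X+X^2)={}&(1+XS)(1+S)\nonumber\\&+(1+X)(X-S+S^2/X),\label{I1}\\
(1+S^3/X)(1+X+X^2)={}&(1+XS)(1+S+S^2)\nonumber\\&+(1+X)(X-S)(1-S^2/X).\label{I2}
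\end{align}

Cases (a) and (b) give no further families. In them $p$ is tied, so all active points are tied and any of them may serve as $p$. Suppose that no identity has hypergeometric type. The polynomial $F$ in (a) and the polynomial $G$ in (b) have three terms, so we can choose $p$ with $F=1+Y+Y^2$. Each identity at $p$ is then (a), or (b) with $k=k'$, up to interchange.

In these identities $R_-$ is linear in $X$, hence a binomial. Exactly one of the two summands has the factor $1+Y$. After that factor is removed, this summand still has more terms than the other: six against four in (a), and four against three in (b). By (\ref{signs}), the summands with that factor removed depend only on $p$ and $v$. It follows that $U'$, which is $1$ or $1+Y$, is the same at all edge points of the face. But if we take $i=0$ in (\ref{Pform}), then $u=U'/F$, and (\ref{move}) interchanges these two values of $U'$. This is a contradiction.

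\subsection{The case in which $p$ and $p'$ are free}

Now $F$ is a binomial, and so is $G$, by \S\ref{subsec:identity} applied at $p'$. The terms of $V$ are the corner terms $(0,0)$ and $(N,D)$ of $FG$, together with a set $I$ of terms whose $x$-degrees lie strictly between $0$ and $N$. The terms of $R$ are the other two corner terms and the negatives of those in $I$. By (\ref{signs}) and the last result of \S\ref{subsec:walls}, $V$ and $R$ have no slope in common.

Suppose first that $V$ has a factor of negative slope. Its lowest term $M$ then has negative $y$-degree, so belongs to $I$, and is also the lowest term of $R$. The line of the edge of $V$ to the left of $M$ supports $R$ as well. It contains no second point of $I$, since there is no common slope. That edge therefore consists of $(0,0)$ and $M$ alone. Similarly, the edge of $R$ to the right of $M$ consists of $M$ and $(N,0)$. If $M$ has $x$-degree $i$, then
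\[
V=(c_0+M)V_+,\qquad R=(c_1x^N-M)R_-,\qquad c_0+c_1x^N\doteq G .
\]
Here $V_+-1$ has $x$-degrees in $(0,N-i]$, and $R_--1$ has $x$-degrees in $[-i,0)$. The two displayed binomials are opposite at the roots of $G$, so $G$ divides $V_+-R_-$. This difference can then have only the $x$-degrees $-i$ and $N-i$. Hence $V_+$ is a binomial, and the identity has hypergeometric type.

We may thus suppose that $V$ has only positive slopes, so that $R$ has only negative slopes. We may also suppose that $I$ is not empty and that neither $V$ nor $R$ is a product of two binomials. Let $V_*$ and $R_*$ be the edge factors nearest to horizontal. Let their first steps from $(0,0)$ and $(N,0)$ lead to $(m,k)$ and $(N-m',k')$.

Each of these points lies in $I$ on a supporting line. By the observation at the start of this section, each is also a first step for the other polynomial. If the points differ, the $x$-degrees give $m+(N-m')\le N$ and $m'+(N-m)\le N$. Both are then equalities, and $V$ is a product of two binomials. So the points coincide, and $m+m'=N$, $k'=k$. In the same way, the lengths of the last steps add up to $N$.

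If neither $V_*$ nor $R_*$ were a binomial, these four steps would exhaust both $x$-degrees. Then $V$ and $R$ would be trinomials meeting at the center of the rectangle, hence products of two binomials. After an interchange we may therefore suppose that $V_*$ is a binomial and $m\ge m'$. The inequality is automatic if $R_*$ is not a binomial, since its first and last steps both have length $m'$.

Write $V=V_*V'$, where $V'$ has $x$-degree $m'$ and at least three terms. The terms of $V$ are those of $V'$ and their translates by $(m,k)$, without cancellation. In particular, \emph{no term has $x$-degree strictly between $m'$ and $m$.}

The factor $R_*$ is not a binomial. To see this, let $(i,j)$ be a nonconstant term of $V'$ with least $y$-degree, so that $0<i<m'$. A binomial $R_*$ would force $R$ to have another term at $(i,j)+l(m',-k)$, necessarily with $l\ge1$. That term has $x$-degree greater than $m'$ and $y$-degree less than $j$, so it is $(m,k)$ or $(N,0)$. Then $(i,j)$ would be a third term on the edge of $R_*$, a contradiction.

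If $R_*$ had four or more terms, the gap would force $R=R_*$, with $x$-degrees $N,m,m',0$, and $V'$ would be a binomial. So $R_*$ is a trinomial with $x$-degrees $N,m,m-m'$, where $m-m'\le m'$. Its cofactor has $x$-degree $m-m'$, which is positive by our assumptions. An intermediate term of the cofactor would produce a term of $R$ in the gap, so the cofactor is a binomial.

Since $V$ has at least six terms, $R$ has exactly the six terms
\[
(N,0),\ \ (m,k),\ \ (m-m',2k),\ \ (2m',D-2k),\ \ (m',D-k),\ \ (0,D).
\]
The middle term of $V'$ must be $(m-m',2k)$, and its translate by $(m,k)$ must be $(2m',D-2k)$. Thus $2m=3m'$ and $D=5k$. With suitable multiples $X$ and $Y$ of $x^{m-m'}$ and $y^k$, we have $V=(1+X^3Y)(1+XY^2+cX^2Y^4)$. The factorization of $R$ makes its corner terms $-X^5/c$ and $-cY^5$, and that of $FG$ then gives $c=1$. The result is
\begin{align}
(1-X^5)(1-Y^5)={}&(1+X^3Y)(1+XY^2+X^2Y^4)\nonumber\\
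&-(X^4+X^2Y+Y^2)(X+Y^3).\label{I3}
\end{align}

\subsection{Completion of the proof for two indices}

A family which is not hypergeometric thus has a free point $p$, and each identity at $p$ is (\ref{I1}), (\ref{I2}), or (\ref{I3}), up to interchange. On a given side of $v_0$, $V$ and $R$ are fixed up to monomials by (\ref{signs}). Their relative normalization is fixed too, since they have the same center and their sum vanishes with $F$. The identity is therefore the same for all nearby $v$ on that side.

Crossing $v_0$ reverses the sign of $\theta_p$. By (\ref{signs}), this performs exactly the interchange. On one of the two sides, then, the identity is one of the three as displayed, with $V$ the first summand.

If two families lead to the same identity, an affine change of $s$ matches their monomials, and with them the admissible directions $v$. The families are then equivalent by \S\ref{subsec:identity}. There are consequently at most three classes which are not hypergeometric. We found three in \S\ref{sec:exceptional}, so the list is complete.

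\subsection{Three or more indices}

Let $r\ge3$. The restriction of the family to a generic translate of a rational plane has two independent steps. Suppose that the $L_p$ have four or more directions. Choose four which include three independent forms. The cross ratio of their restrictions is a nonconstant function of the plane. We can therefore choose the plane so that the four remain distinct and their cross ratio occurs for none of the exceptional equations. This contradicts the result for $r=2$.

The $L_p$ span, so they have exactly three directions and $r=3$. Fix a rational plane. The restrictions to its generic translates are hypergeometric, through correspondences $t=\bar t$ which belong to a countable set. The exponent differences $\lambda,\mu,\nu$ are determined by the $\theta_p$ and the ramification indices, up to signs and rational constants. They are thus restrictions of countably many possible affine functions on $\C^3$. One choice of correspondence and functions serves for uncountably many translates, and the counting argument of \S\ref{subsec:unique} gives a gauge transformation rational in all three indices. The functions $\lambda,\mu,\nu$ are independent because the $L_p$ span. This completes the proof of the theorem.

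\section{Remarks}

The theorem fixes the range of any method which, like that of \cite{durand}, starts from two independent steps for a second-order Fuchsian equation. Outside the Liouvillian and hypergeometric classes there are only three cases to consider. Fractional operators themselves supply the solutions of two of them, and so give double-integral representations when combined with Euler's integral for ${}_2F_1$. We have not derived an integral representation for (\ref{E3}), nor determined the algebras generated by the exceptional stepping operators.

Two known constructions guided the argument, although the proof does not depend on them. The faces and the cross ratios of recessive lines are difference-equation counterparts of the WKB cell decompositions and coordinates in \cite{GMN}. The exponents of the exceptional equations were suggested by Mellin transformation of the linear systems attached to the parametric algebraic solutions of Painlev\'e VI \cite{LT}.

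We have not treated irregular singular points, or equations with only one step. The latter class is much richer. For example, Riemann--Wirtinger integrals give second-order equations with one free exponent on infinitely many modular curves \cite{GP}. The results of \S\ref{sec:one} apply to a single step. The limit in (\ref{widths}), which reduces the connection matrix to products of binomials, needs the second.

\end{document}
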